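\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}[2]{\left|#1-#2\right|}
\newcommand{\limo}{\lim\nolimits_\omega}
\newcommand{\Con}{\operatorname{Con}_\omega}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\oas}{$\omega$-almost surely}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Relative hyperbolicity is visible at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

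\begin{abstract}
We show that a finitely presented group is relatively hyperbolic if and only if one of its asymptotic cones is non-trivially tree-graded with respect to the limits of translation invariant collections of subsets. Invariance is not needed if the cone is tree-graded for every choice of base points. This extends a theorem of Coulon, Hull and Kent, in which the peripheral subgroups are given in advance. Without a finite presentation we obtain approximations by relatively hyperbolic groups, and use them to answer a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

An asymptotic cone records the geometry of a finitely generated group $G$ along one sequence of scales. Given a non-principal ultra-filter $\omega$, a sequence $d=(d_n)$ diverging to infinity and base points $o=(o_n)$, the cone $\Con(G,o,d)$ is the $\omega$-limit of the pointed spaces $(G/d_n,o_n)$, where $G/d_n$ is $G$ with its word metric divided by $d_n$. Hyperbolic groups are the groups all of whose cones are $\R$-trees. M.~Kapovich and B.~Kleiner showed that for a finitely presented group one cone is enough \cite[Theorem 8.1]{OOS}. For relatively hyperbolic groups, the role of $\R$-trees is played by the following spaces, introduced by C.~Dru\c tu and M.~Sapir \cite{DS}.

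\begin{defi}
A complete geodesic space is \emph{tree-graded} with respect to a collection of closed geodesic subsets, its \emph{pieces}, if two distinct pieces never share more than one point and each simple closed curve lies in a piece. We call the collection of pieces a \emph{tree-grading}.
\end{defi}

Let $\cA$ be a collection of subsets of $G$. Each sequence $(A_n)$ in $\cA$ has a limit $\limo A_n$, possibly empty, in each cone. One says that $G$ is \emph{asymptotically tree-graded} with respect to $\cA$ if in every cone the non-empty limits form a tree-grading and
\begin{itemize}
\item[$(*)$] whenever $A_n\neq A'_n$ \oas, the sets $\limo A_n$ and $\limo A'_n$ share at most one point.
\end{itemize}
By a theorem of Dru\c tu, D.~Osin and Sapir, $G$ is hyperbolic relative to $H_1,\dots,H_m$ exactly when it is asymptotically tree-graded with respect to their left cosets \cite[Theorem 8.5]{DS}. This criterion has been strengthened in two directions.

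\begin{theo}[Dru\c tu {\cite[Theorem 1.5]{Dru}}]\label{drutu}
If an infinite finitely generated group is asymptotically tree-graded with respect to a collection of subsets $\cA$, then it is hyperbolic relative to finitely many subgroups, each lying in a bounded neighborhood of a member of $\cA$.
\end{theo}

\begin{theo}[Coulon--Hull--Kent \cite{CHK}]\label{chk}
Let $G$ be finitely generated, and finitely presented relative to $\{H_1,\dots,H_m\}$. Suppose that in one asymptotic cone the limits of cosets of these subgroups form a tree-grading satisfying $(*)$. Then $G$ is hyperbolic relative to $\{H_1,\dots,H_m\}$.
\end{theo}

The first theorem needs no subgroups but uses all scales. The second uses one scale but needs the subgroups. Its geometric form in \cite{CHK} allows subsets, provided that they form a fixed invariant collection with finitely many orbits and satisfy $(*)$. R.~Coulon, M.~Hull and C.~Kent ask whether the pieces really have to come from subgroups \cite[Section 5]{CHK}. We show that one scale and arbitrary subsets suffice.

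\begin{defi}\label{def:scale}
For each $n$, let $\cA_n$ be a collection of subsets of $G$. We say that $G$ is \emph{tree-graded at the scale $(\omega,d)$} with respect to $(\cA_n)$ if, for every sequence $o$ of base points, the non-empty sets $\limo A_n$ with $A_n\in\cA_n$ form a tree-grading of $\Con(G,o,d)$. We add the word \emph{non-trivially} if for some $o$ no piece is the whole cone.
\end{defi}

Condition $(*)$ is not assumed, so different sequences may give the same piece. If each $\cA_n$ is invariant under left translation, then the base points play no role and the definition concerns a single asymptotic cone.

\begin{theo}\label{main}
Let $G$ be finitely generated, and finitely presented relative to $\{H_1,\dots,H_m\}$, where $m\geq0$. Suppose that $G$ is tree-graded at a scale $(\omega,d)$ with respect to $(\cA_n)$ and that, for all base points, every non-empty limit of cosets of an $H_i$ is contained in a piece. Then for $\omega$-almost every $n$ the group $G$ is hyperbolic relative to a finite collection $\cK_n$ of subgroups with the following properties.
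\begin{enumerate}
\item Every infinite $H_i$ is conjugate into a member of $\cK_n$.
\item Every left coset of a member of $\cK_n$ lies in the $r_n$-neighborhood of a member of $\cA_n$, where $\limo r_n/d_n=0$.
\end{enumerate}
\end{theo}

For $m=0$ no subgroup appears in the hypothesis, and we obtain a characterization.

\begin{coro}\label{iff}
For an infinite finitely presented group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is hyperbolic relative to finitely many proper subgroups.
\item One asymptotic cone of $G$ is non-trivially tree-graded with respect to the limits of a sequence of $G$-invariant collections of subsets.
\item $G$ is non-trivially tree-graded at one scale with respect to some sequence of collections of subsets.
\end{enumerate}
\end{coro}

Here are three further applications of the proof. First, condition $(*)$ can be deleted from Theorem~\ref{chk}, provided that the $H_i$ are replaced by their commensurators (Corollary~\ref{cosets}). Second, if the pieces have uniformly linear divergence, nothing needs to be assumed about where they come from (Theorem~\ref{wide}). For instance, a finitely presented group is relatively hyperbolic as soon as one of its cones is bi-Lipschitz to a cone of a finite volume hyperbolic $3$-manifold group. Third, if relative finite presentability is dropped from Theorem~\ref{chk}, every subgroup isomorphic to $\Z^2$ is still conjugate into some $H_i$ (Corollary~\ref{z2}). This answers the last question of \cite{CHK}.

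\medskip
Our general strategy is that of \cite{CHK}: attach horoballs to the Cayley graph, prove local hyperbolicity by a limit argument, and apply Gromov's Cartan--Hadamard theorem. The difficulty is that there is nothing suitable to attach the horoballs to, since the collections $\cA_n$ need not be invariant or locally finite. We therefore keep only the relation ``$x$ and $y$ lie in a common piece''. It is made invariant by intersecting all its translates, an idea which goes back to \cite{Dru}. A pair of related points at distance $20d_n$, together with a midpoint, is called a \emph{flag}. Two nearby flags are declared adjacent when their ends are almost related. This gives a locally finite graph with an action of $G$, and we attach a horoball to each of its components. The components play the part of the classes of fat hexagons in \cite{Dru}.

We make no attempt to control the distortion of these components. The point is that, in the limit, adjacency of nearby flags means exactly that they belong to the same piece. This is enough to compare the limit of the cusped graphs with a hyperbolic model, by a quasi-isometry with universal constants. A suitable cover of the cusped graph is then hyperbolic, and the peripheral subgroups appear as stabilizers of components. Finite presentability is used only to see that the cover is trivial.

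\paragraph{Outline of the paper.} Section~\ref{sec:gen} collects the background and ends with a geometric form of the main theorem, which assumes no finite presentation (Theorem~\ref{geometric}). That statement is proved in Section~\ref{sec:cusp}. In Section~\ref{sec:proof} we deduce Theorem~\ref{main} and Corollary~\ref{iff}. Section~\ref{sec:app} contains the applications and a discussion of the hypotheses.

\section{Background on metric spaces}\label{sec:gen}

The distance between $x$ and $y$ is written $\dist xy$. Neighborhoods are closed. Graphs are simplicial, with edges of length one. The group $G$ carries the word metric of a finite symmetric generating set $S\not\ni1$, and $X=\Cay(G,S)$.

\subsection{Ultra-limits and asymptotic cones}

The $\omega$-limit of pointed metric spaces $(X_n,o_n)$ consists of the sequences $(x_n)$ with $\limo\dist{x_n}{o_n}<\infty$, endowed with the distance $\limo\dist{x_n}{y_n}$, two sequences at distance zero being identified. We write $\limo x_n$ for the point defined by $(x_n)$, and $\limo A_n$ for the set of points $\limo a_n$ with $a_n\in A_n$. We abbreviate by $\cC$ the cone $\Con(G,(1),d)$. Rounding the $d_n$ does not change it, so we take them to be positive integers.

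The following principle will be used without comment. To prove that, \oas, all objects of a given kind indexed by $n$ have some property, it suffices to prove that every sequence of such objects has it \oas. Indeed, one could otherwise choose a counterexample for almost every $n$.

\subsection{Tree-graded spaces}

Adding all singletons to a tree-grading gives a tree-grading, and we always do so.

\begin{lemm}[{\cite[Section 2.1]{DS}}]\label{proj}
Let $P$ be a piece of a tree-graded space.
\begin{enumerate}
\item Every topological arc with endpoints in $P$ lies in $P$.
\item Every point $x$ has a unique closest point $\pi_P(x)$ in $P$. If $\pi_P(x)\neq\pi_P(y)$, then every path from $x$ to $y$ passes through $\pi_P(x)$ and later through $\pi_P(y)$.
\item The map $\pi_P$ is constant on every other piece.
\end{enumerate}
\end{lemm}

It follows that $\pi_P$ is $1$-Lipschitz. If $\gamma$ is a geodesic from $x$ to $y$, then $\gamma\cap P$ is the segment between $\pi_P(x)$ and $\pi_P(y)$ when these differ, and is contained in $\{\pi_P(x)\}$ otherwise.

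\begin{lemm}\label{geod}
Let $\gamma$ be a geodesic from $x$ to $y$ in a tree-graded space.
\begin{enumerate}
\item If $x$ and $y$ are within $t$ of a piece $P$ and $\dist xy>2t$, then $P$ contains all points of $\gamma$ at distance at least $t$ from both $x$ and $y$.
\item If $z\in\gamma$ is not an interior point of any segment $\gamma\cap P$, then every path from $x$ to $y$ passes through $z$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (i) the projections of $x$ and $y$ differ, so the description of $\gamma\cap P$ applies. For (ii), a path avoiding $z$ contains an arc which meets $\gamma$ only at its endpoints, one on each side of $z$. This arc and a subsegment of $\gamma$ form a simple closed curve, which lies in a piece.
\end{proof}

\subsection{Hyperbolic spaces}

Put $(x,y)_t=\frac12(\dist xt+\dist yt-\dist xy)$. A space is \emph{$\delta$-hyperbolic} if $(x,z)_t\geq\min\{(x,y)_t,(y,z)_t\}-\delta$ for all $x,y,z,t$. It is \emph{$\sigma$-locally $\delta$-hyperbolic} if this holds in each ball of radius $\sigma$. A geodesic space which embeds quasi-isometrically in a geodesic $\delta$-hyperbolic space is hyperbolic, with a constant depending only on $\delta$ and on the constants of the embedding \cite[Theorem III.H.1.9]{BH}. A space is \emph{$\epsilon$-simply connected} if its fundamental group is normally generated by free homotopy classes of loops of diameter at most $\epsilon$.

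\begin{theo}[Gromov \cite{Gro}; see {\cite[Theorem A.1]{Cou}}]\label{CH}
If $\sigma>10^7\delta$, then every $\sigma$-locally $\delta$-hyperbolic and $10^{-5}\sigma$-simply connected length space is $300\delta$-hyperbolic.
\end{theo}

\begin{prop}[{\cite[Proposition 3.1]{Bow14}}]\label{guess}
Let $M$ be a connected graph. Suppose that each pair of vertices $u,v$ is contained in a given connected subgraph $\Lambda(u,v)$. Assume that $\Lambda(u,v)$ has diameter at most $h$ when $\dist uv\leq1$, and that it always lies in the $h$-neighborhood of $\Lambda(u,w)\cup\Lambda(w,v)$. Then $M$ is hyperbolic, with a constant depending only on $h$.
\end{prop}

\paragraph{Horoballs.} The \emph{horoball} over a connected graph $L$ has vertices $(f,j)$, where $f$ is a vertex of $L$ and the \emph{level} $j$ is a non-negative integer. A vertical edge joins $(f,j)$ to $(f,j+1)$. A horizontal edge joins $(f,j)$ to $(f',j)$ when $0<\dist f{f'}\leq2^j$. Horoballs are hyperbolic with a universal constant \cite[Theorem 3.8]{GM}.

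\paragraph{Relatively hyperbolic groups.} Let $\Gamma$ be a group with a finite generating set $\Sigma$.

\begin{defi}
A \emph{peripheral graph} for $\Gamma$ is a locally finite graph $F$ with an action of $\Gamma$ and an equivariant finite-to-one map $c$ from its vertices to $\Gamma$. Its connected components are called \emph{leaves}. The \emph{cusped graph} $Y(\Gamma,\Sigma,F)$ is the disjoint union of $\Cay(\Gamma,\Sigma)$ and of the horoballs over the leaves, together with an edge from $(f,0)$ to $c(f)$ for each vertex $f$ of $F$.
\end{defi}

Finitely generated subgroups $K_1,\dots,K_l$ define a peripheral graph, made of one copy of a Cayley graph of $K_i$ for each left coset of $K_i$. The group $\Gamma$ is \emph{hyperbolic relative to} $K_1,\dots,K_l$ if and only if the corresponding cusped graph is hyperbolic \cite[Theorem 3.25]{GM}; see also \cite{Hru}. The case $l=0$ is that of hyperbolic groups.

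We use three standard facts \cite{Bow12,Osi,Tuk}. Finite subgroups can be added to or removed from the list. The list is \emph{almost malnormal}: if $K_i\cap gK_jg^{-1}$ is infinite, then $i=j$ and $g\in K_i$. A subgroup which is not virtually cyclic and has no non-abelian free subgroup is conjugate into some $K_i$.

Finally, $G$ is \emph{finitely presented relative to} $\{H_1,\dots,H_m\}$ if the kernel of the natural map $\mathbf F(S)*H_1*\dots*H_m\to G$ is normally generated by finitely many elements. The $H_i$ are then finitely generated \cite{Osi}.

\subsection{Geometric form of the main theorem}

\begin{defi}\label{detect}
Let $\cP$ be a tree-grading of $\cC$. A sequence $(T_n)$ of symmetric subsets of $G$ \emph{detects} $\cP$ if the following hold whenever $x=\limo x_n$ and $y=\limo y_n$ are points of $\cC$.
\begin{itemize}
\item[(D1)] If $x$ and $y$ lie in a common piece and $\dist xy\leq200$, then $x_n^{-1}y_n\in T_n$ \oas.
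\item[(D2)] If $x_n^{-1}y_n\in T_n$ \oas, then some piece is within distance $1$ of both $x$ and $y$.
\end{itemize}
\end{defi}

\begin{theo}\label{geometric}
Let $G$ be finitely generated, and let $\cP$ be a tree-grading of $\cC$ detected by a sequence $(T_n)$. For $\omega$-almost every $n$ there are a group $G_n$ generated by a copy of $S$, an epimorphism $\varphi_n\colon G_n\to G$ which is the identity on $S$, and a finite collection $\cK_n$ of infinite subgroups of $G_n$, with the following properties.
\begin{enumerate}
\item $G_n$ is hyperbolic relative to $\cK_n$, and $\varphi_n$ is injective on each member of $\cK_n$.
\item For every $\rho>0$, \oas, all words of length at most $\rho d_n$ which are trivial in $G$ are trivial in $G_n$. Thus the maps $\varphi_n$ identify $\limo(G_n/d_n,1)$ with $\cC$.
\item For every choice of $K_n\in\cK_n$, the set $\limo K_n$ is contained in a piece.
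\item If $H\leq G$ is infinite and finitely generated and $\limo H$ is contained in a piece, then \oas\ $H$ is conjugate into the image of a member of $\cK_n$.
\item If $G$ is finitely presented relative to $\{H_1,\dots,H_m\}$ and each $\limo H_i$ is contained in a piece, then $\varphi_n$ is an isomorphism \oas.
\end{enumerate}
\end{theo}

Parts (i) and (ii) are a relative analogue of the approximation of lacunary hyperbolic groups by hyperbolic groups in \cite{OOS}.

\section{Cusped graph over a group}\label{sec:cusp}

\subsection{Group action on a hyperbolic cusped graph}

\begin{lemm}\label{recognition}
Suppose that $Y(\Gamma,\Sigma,F)$ is hyperbolic. Let $L_1,\dots,L_l$ represent the orbits of infinite leaves. Then $\Gamma$ is hyperbolic relative to their stabilizers $K_1,\dots,K_l$.
\end{lemm}

\begin{proof}
The group $\Gamma$ acts freely on the vertices of $F$, with finitely many orbits. Hence the sets $c(L)$, for $L$ a finite leaf, have bounded diameter. A passage through the horoball over such a leaf can be replaced by a path of bounded length in the Cayley graph. Deleting these horoballs therefore leaves a quasi-isometrically embedded subgraph, and we may assume that all leaves are infinite.

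The group $K_i$ acts freely on the vertices of $L_i$ with finitely many orbits, so it is infinite and finitely generated. Let $F'$ be the peripheral graph defined by $K_1,\dots,K_l$. By freeness there are equivariant maps between the vertex sets of $F$ and $F'$, in both directions, which match $L_i$ with the Cayley graph of $K_i$. There are finitely many orbits of vertices and of edges. So for some integer $\lambda$ these maps are $\lambda$-Lipschitz on leaves, they commute with $c$ up to an error $\lambda$, and their compositions move each vertex by at most $\lambda$ in its leaf.

Extend the two maps to the cusped graphs, preserving levels and fixing $\Gamma$. Two vertices at distance at most $\lambda2^j$ in a leaf are at distance at most $\lambda$ at level $j$. The extensions are thus Lipschitz and quasi-inverse to each other. Hence $Y(\Gamma,\Sigma,F')$ is hyperbolic.
\end{proof}

\subsection{The graph of flags and first properties}

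For the rest of this section, $\cP$ is a tree-grading of $\cC$ detected by $(T_n)$.

\begin{defi}
An \emph{$n$-flag} is a triple $f=(x,z,y)\in G^3$ such that
\[
\dist xz=\dist zy=10d_n,\qquad \dist xy=20d_n,\qquad x^{-1}y\in T_n.
\]
Its \emph{ends} are $x$ and $y$, and its \emph{center} is $c(f)=z$. Two distinct $n$-flags $f,f'$ are \emph{adjacent} if $\dist{c(f)}{c(f')}\leq100d_n$ and, for each end $u$ of $f$ and each end $u'$ of $f'$, there are $v,v'\in G$ with
\[
\dist uv\leq2d_n,\qquad\dist{u'}{v'}\leq2d_n,\qquad v^{-1}v'\in T_n.
\]
\end{defi}

This defines a peripheral graph $F_n$ for $G$. Let $B_n$ be the set of non-trivial elements of length at most $d_n$, and put
\[
Y_n=Y(G,B_n,F_n).
\]
Note that $X$ is a subgraph of $Y_n$.

A \emph{limit flag} is a sequence $f=(f_n)$ of $n$-flags, defined \oas, whose centers define a point $c(f)$ of $\cC$. Its two ends are joined in $\cC$ by a geodesic of length $20$ with midpoint $c(f)$. By (D2) some piece is within $1$ of both ends. By Lemma~\ref{geod}(i), any piece within $2$ of both ends contains the central segment of length $16$ of this geodesic. So there is exactly one such piece, which we denote by $P(f)$. It contains $c(f)$ and is within $1$ of both ends. Let $\cP_0$ be the set of pieces of the form $P(f)$.

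\begin{lemm}\label{flags}
Let $f$ and $f'$ be limit flags.
\begin{enumerate}
\item If $f_n$ and $f'_n$ are adjacent \oas, then $P(f)=P(f')$.
\item If $P(f)=P(f')$ and $\dist{c(f)}{c(f')}<100$, then $f_n$ and $f'_n$ are equal or adjacent \oas.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Suppose that $P=P(f)$ and $P'=P(f')$ differ. Let $p$ be the point $\pi_P(P')$ and $p'$ the point $\pi_{P'}(P)$. Some end $u$ of $f$ satisfies $\dist up\geq10$, and some end $u'$ of $f'$ satisfies $\dist{u'}{p'}\geq10$. By adjacency and (D2), there is a piece $Q$ containing points $q,q'$ with $\dist qu\leq3$ and $\dist{q'}{u'}\leq3$. Since $\pi_P$ is $1$-Lipschitz,
\[
\dist{\pi_P(q)}u\leq4\qquad\text{and}\qquad\dist{\pi_P(q')}p\leq4.
\]
So $\pi_P$ is not constant on $Q$, and $Q=P$. By symmetry $Q=P'$, a contradiction.

(ii) Let $u$ and $u'$ be ends of $f$ and $f'$. Their projections to the common piece are within $1$ of them and within $120$ of each other. By (D1), sequences representing these projections provide the required points $v_n,v'_n$.
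\end{proof}

\begin{lemm}\label{enough}
Every piece of diameter greater than $40$ belongs to $\cP_0$. For every $P\in\cP_0$ and $p\in P$, there is a limit flag $f$ with $P(f)=P$ and $\dist p{c(f)}\leq40$.
\end{lemm}

\begin{proof}
The second assertion is clear if $P$ has diameter at most $40$. Suppose that $P$ is any piece of larger diameter and that $p=\limo p_n\in P$. Choose $q=\limo q_n\in P$ with $\dist pq>20$, and geodesics from $p_n$ to $q_n$. Their limit lies in $P$. By (D1), the ends and midpoints of their initial segments of length $20d_n$ form a limit flag $f$. It satisfies $P(f)=P$ and $\dist p{c(f)}=10$.
\end{proof}

\subsection{Cusped graph and hyperbolicity}

We first build a model for the limit of the $Y_n$. For a geodesic space $E$, let $E^\flat$ be the graph with vertex set $E$ in which distinct points are adjacent when their distance is at most $1$. Its metric on vertices is that of $E$, rounded up. For $P\in\cP_0$ let $M_P$ be the horoball over $P^\flat$. For the other pieces put $M_P=P^\flat$. Let $M$ be the union of $\cC^\flat$ and of all the $M_P$, where level zero of $M_P$ is identified with $P^\flat\subset\cC^\flat$. The next statement is a combinatorial version of the limit case in \cite[Section 3.3]{CHK}.

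\begin{prop}\label{model}
The graph $M$ is hyperbolic with a universal constant.
\end{prop}

\begin{proof}
By Lemma~\ref{enough}, each $M_P$ is a horoball or has uniformly bounded diameter. So geodesic triangles in the $M_P$ are $h$-slim for a universal $h$.

For a vertex $u$ of $M$, let $\bar u\in\cC$ be the point below it. Put $u_P=u$ if $u\in M_P$, and $u_P=\pi_P(\bar u)$ otherwise. In both cases the point below $u_P$ is $\pi_P(\bar u)$. Given vertices $u\neq v$, call $P$ \emph{active} if $u_P\neq v_P$. Choose a geodesic $\gamma$ of $\cC$ from $\bar u$ to $\bar v$ and, for each active $P$, a geodesic $\gamma_P$ of $M_P$ from $u_P$ to $v_P$. Let $\Lambda(u,v)$ be the full subgraph spanned by the $\gamma_P$ and by the points of $\gamma$ which lie in no active piece. Put $\Lambda(u,u)=\{u\}$. We check the hypotheses of Proposition~\ref{guess}.

\emph{Connectedness.} Suppose first that $u,v\in\cC$. The active pieces are those which meet $\gamma$ in a non-degenerate segment, and that segment has ends $u_P$ and $v_P$. Remove the interiors of these segments from $\gamma$. The remaining closed set $W$ contains $u$ and $v$, lies in $\Lambda(u,v)$, and meets every $\gamma_P$. Only finitely many of the removed intervals are longer than $1/2$, and each is bridged by its $\gamma_P$. Away from these intervals one can move along $W$ by steps of length at most $1$. So $\Lambda(u,v)$ is connected.

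If $u$ and $v$ lie in the same $M_P$, then $P$ is the only active piece and it contains $\gamma$. Thus $\Lambda(u,v)$ is spanned by $\gamma_P$.

In the remaining case, put $u'=v_P$ if $u$ has positive level in some $M_P$, and $u'=u$ if $u\in\cC$. Define $v'$ symmetrically. Then $\gamma$ passes through $u'$ and then $v'$. The graph $\Lambda(u,v)$ is spanned by the graph built as above from the part of $\gamma$ between $u'$ and $v'$, together with the chosen horoball geodesics from $u$ to $u'$ and from $v'$ to $v$. In every case it is connected and contains $u$ and $v$.

\emph{Adjacent vertices.} If $u,v$ are adjacent and lie in the same $M_P$, then $\Lambda(u,v)$ is an edge. Otherwise $u,v\in\cC$, all vertices of $\Lambda(u,v)$ lie on $\gamma$, and they are pairwise adjacent.

\emph{Slim triangles.} Let $u,v,w$ be distinct vertices. Slimness of the triangle $u_P,v_P,w_P$ in $M_P$, which may be degenerate, shows that each $\gamma_P$ lies in the $h$-neighborhood of $\Lambda(u,w)\cup\Lambda(w,v)$. Now let $z\in\gamma$ lie in no piece active for $(u,v)$. By Lemma~\ref{geod}(ii), $z$ is on the geodesic of $\cC$ chosen for $(u,w)$ or on the one chosen for $(w,v)$, say the former. If $z$ lies in no piece active for $(u,w)$, then $z\in\Lambda(u,w)$. Otherwise $z\in P$ for some $P$ with $u_P\neq w_P$, while $u_P=v_P$. As $u\neq v$, the vertex $u_P=v_P$ has level zero. Hence $\gamma\cap P\subset\{u_P\}$, and again $z=u_P\in\Lambda(u,w)$.
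\end{proof}

\begin{prop}\label{local}
There is a universal $\delta\geq1$ such that, for every $\sigma>0$, the graph $Y_n$ is $\sigma$-locally $\delta$-hyperbolic \oas.
\end{prop}

\begin{proof}
Let $Y_\omega=\limo(Y_n,1)$, with no rescaling. This is a graph. Its vertices are the sequences of vertices at bounded distance from $1$, taken up to $\omega$-almost sure equality. Two of them are adjacent if they are so \oas. A horizontal edge of level $j$ moves the center of a flag by at most $100\cdot2^jd_n$. So the vertices of $Y_\omega$ are the sequences $(g_n)$ in $G$ which define a point of $\cC$, and the pairs $(f,j)$ with $f$ a limit flag and $j\in\N$.

Define $\Phi\colon Y_\omega\to M$ on vertices by
\[
\Phi((g_n))=\limo g_n,\qquad \Phi(f,j)=(c(f),j)\in M_{P(f)}.
\]
If $(f,j)$ and $(f',j)$ are adjacent, then at most $2^j$ applications of Lemma~\ref{flags}(i) give $P(f)=P(f')$. Moreover $\dist{c(f)}{c(f')}\leq100\cdot2^j$. It follows that $\Phi$ is $100$-Lipschitz.

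Define $\Psi\colon M\to Y_\omega$ on vertices as follows. Send a point of $\cC$ to a sequence representing it. For $P\in\cP_0$ and $p\in P$, choose a limit flag $f_{P,p}$ by Lemma~\ref{enough}. Send $(p,j)\in M_P$ to $(f_{P,p},j)$ when $j\geq1$. The ends of an edge of $\cC^\flat$ are sent at most $2$ apart. The vertices $p$ and $(p,1)$ are sent at most $43$ apart, and higher vertical edges are sent to edges. If $p,q\in P$ and $\dist pq\leq2^j$, divide a geodesic from $p$ to $q$ into $2^j$ steps of length at most $1$. The flags chosen at consecutive points have centers at most $81$ apart, so they are equal or adjacent by Lemma~\ref{flags}(ii). Hence $\Psi(p,j)$ and $\Psi(q,j)$ are equal or adjacent. Thus $\Psi$ is $43$-Lipschitz.

The map $\Phi\Psi$ moves vertices by at most $40$. By Lemma~\ref{flags}(ii), the map $\Psi\Phi$ moves them by at most $2$. So $Y_\omega$ is quasi-isometric to $M$ with universal constants. By Proposition~\ref{model}, there is a universal $\delta_0$ such that $Y_\omega$ and all horoballs are $\delta_0$-hyperbolic. Put $\delta=\delta_0+1$.

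Suppose that, \oas, some ball of radius $\sigma$ in $Y_n$ is not $\delta$-hyperbolic. Its center cannot have level greater than $2\sigma+1$, since distances in the ball would then be those of a horoball. After translating by $G$, we may assume that the center is within $2\sigma+3$ of $1$. Four points violating the inequality for $\delta$ then converge to four points of $Y_\omega$ violating it for $\delta_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{geometric}}

Put $\ell=8\delta+103$. Let $Z_n$ be the $2$-complex obtained from $Y_n$ by attaching a disc along each closed edge path of length at most $\ell$.

\begin{lemm}\label{loops}
The following hold in $Z_n$.
\begin{enumerate}
\item Every edge path with endpoints in $G$ is homotopic, relative to its endpoints, to a path in $X$.
\item Every loop contained in a horoball is null-homotopic.
\item For every $\sigma>0$, \oas, every loop of $Y_n$ of length at most $\sigma$ is null-homotopic.
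\end{enumerate}
\end{lemm}

\begin{proof}
(i) A horizontal edge of level $j\geq1$ can be pushed to level $j-1$ across a loop of length at most $5$. An edge of level zero can be pushed into $\Cay(G,B_n)$ across a loop of length at most $103$. After removing backtracks, the path lies in $\Cay(G,B_n)$. Each edge of this graph is homotopic, across triangles, to a geodesic of $X$.

(ii) Push the loop upwards across squares, to a level at which its vertices are pairwise equal or adjacent. Then fill it with triangles.

(iii) We may consider a closed edge path, based at a vertex $o$. By Proposition~\ref{local} we may assume that the ball of radius $\sigma$ about $o$ is $\delta$-hyperbolic. Join $o$ to each vertex of the path by a geodesic. Let $p$ and $q$ be at the same distance $t$ from $o$ on the geodesics to two consecutive vertices. Two applications of the four point inequality give $(p,q)_o\geq t-\frac12-2\delta$, that is, $\dist pq\leq4\delta+1$. The path is thus cut into loops of length at most $8\delta+4$.
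\end{proof}

\begin{lemm}\label{subgroup}
Let $H\leq G$ be infinite, with finite generating set $S_H$, and suppose that $\limo H$ is contained in a piece. Then, \oas, there is an $n$-flag $f_n$ with one end at $1$ and the other within $d_n$ of $H$, such that $sf_n$ is equal or adjacent to $f_n$ for all $s\in S_H$. In particular $H$ stabilizes the leaf of $f_n$.
\end{lemm}

\begin{proof}
Since $H$ is infinite and finitely generated, it contains elements $h_n$ whose length is between $20d_n$ and $20d_n+C$, for some constant $C$. By (D1), the initial segments of length $20d_n$ of geodesics from $1$ to $h_n$ define a limit flag $f$. For $s\in S_H$, the ends of both $f$ and $sf=(sf_n)$ lie in $\limo H$. So $P(sf)=P(f)$. The two centers are at most $20$ apart, and Lemma~\ref{flags}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometric}]
Let $\tilde Y_n$ be the $1$-skeleton of the universal cover of $Z_n$. It is $\ell$-simply connected. Fix $\sigma>\max\{10^7\delta,10^5\ell\}$. We claim that, \oas, the covering $\tilde Y_n\to Y_n$ preserves all distances up to $2\sigma$. Indeed, the image of a geodesic of length at most $2\sigma$, followed by a geodesic back to its origin, is a loop of length at most $4\sigma$. By Lemma~\ref{loops}(iii) this loop lifts to a loop, which proves the claim. By Proposition~\ref{local} and Theorem~\ref{CH}, the graph $\tilde Y_n$ is $300\delta$-hyperbolic \oas.

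Let $G_n$ be the group of all lifts to $\tilde Y_n$ of elements of $G$, and let $\varphi_n\colon G_n\to G$ be the natural epimorphism. Its kernel is the deck group. The group $G_n$ acts simply transitively on the preimage of $G\subset Y_n$, and we identify it with this preimage. The preimage of $X$ is connected by Lemma~\ref{loops}(i). It is therefore the Cayley graph of $G_n$ with respect to a copy of $S$. Likewise the preimage of $\Cay(G,B_n)$ is the Cayley graph of $G_n$ with respect to a finite set $\tilde B_n$.

By Lemma~\ref{loops}(ii), each component of the preimage of a horoball is mapped isomorphically onto it. Hence $\tilde Y_n=Y(G_n,\tilde B_n,\tilde F_n)$, where the peripheral graph $\tilde F_n$ is the preimage of level zero. For the same reason, $\varphi_n$ maps the stabilizer of a leaf of $\tilde F_n$ isomorphically onto the stabilizer of the leaf below it. In each orbit of infinite leaves of $\tilde F_n$, choose a leaf containing a vertex with center $1$. Let $\cK_n$ consist of the stabilizers of the chosen leaves. Then (i) follows from Lemma~\ref{recognition}.

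A word of length at most $\rho d_n$ which is trivial in $G$ labels a loop of $X$. This loop is homotopic, across triangles, to a loop of $Y_n$ of length at most $\rho+1$. So (ii) follows from Lemma~\ref{loops}(iii).

For (iii), choose an integer $\Delta\geq1$, independent of $n$, such that geodesic quadrilaterals of $\tilde Y_n$ are $\Delta$-slim. Let $f,f'$ be vertices of one leaf of $\tilde F_n$, and suppose that $(f,0)$ and $(f',0)$ are at distance at most $D\in\N$ in $\tilde Y_n$. Vertical paths are geodesics, because the level, extended by $-1$ on $G_n$, is $1$-Lipschitz. For large $J$, consider a geodesic quadrilateral with corners $(f,0)$, $(f,J)$, $(f',J)$, $(f',0)$, having two vertical sides and a top side of length at most $1$. Put $j=D+\Delta+1$. The vertex $(f,j)$ is more than $\Delta$ away from the top and bottom sides. It is therefore joined to the other vertical side by a path of length at most $\Delta$. This path stays in the horoball, at levels at most $j+\Delta$. So $f$ and $f'$ are at distance at most $\Delta2^{j+\Delta}$ in their leaf.

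Now let $K_n\in\cK_n$ be the stabilizer of the leaf of $f_n$, where $c(f_n)=1$. Let $k_n\in K_n$ have length $O(d_n)$. By the previous paragraph, $f_n$ and $k_nf_n$ are at bounded distance in their leaf. By Lemma~\ref{flags}(i), their images in $F_n$ define limit flags with the same piece. This piece contains $\limo\varphi_n(k_n)$ and does not depend on $(k_n)$. This proves (iii). Part (iv) follows from Lemma~\ref{subgroup}.

For (v) we show that $Z_n$ is simply connected \oas. By Lemma~\ref{loops}(i) it suffices to contract the loops of $X$. Fix finite generating sets of the $H_i$ and write their elements as words in $S$. The group $\pi_1(X)$ is normally generated by loops of bounded length and by translates of the loops which spell a relation among the generators of an infinite $H_i$. The former are contracted by Lemma~\ref{loops}(iii). For large $n$, each of the latter is homotopic to a translate of a closed path $h_0,h_1,\dots,h_k=h_0$ of $\Cay(G,B_n)$, where $h_j\in H_i$ and consecutive vertices differ by a generator of $H_i$. Let $f_n$ be given by Lemma~\ref{subgroup} for $H_i$. The vertices $(h_jf_n,0)$ form a closed path in a horoball, and $h_j$ is within $11$ of $(h_jf_n,0)$. So the two closed paths are freely homotopic, across loops of length at most $24$. Lemma~\ref{loops}(ii) finishes the proof.
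\end{proof}

We record for later use that the conjugates of the groups $\varphi_n(K)$, for $K\in\cK_n$, are exactly the stabilizers of the infinite leaves of $F_n$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Suppose that $G$ is tree-graded at the scale $(\omega,d)$ with respect to $(\cA_n)$. The next two lemmas do not use a finite presentation. We add all singletons to each $\cA_n$. This is harmless, since the peripheral subgroups that we produce are infinite.

Let $g=(g_n)$ be any sequence in $G$. Left multiplication by $g_n$ identifies $\Con(G,(g_n^{-1}),d)$ with $\cC$. So the non-empty sets $\limo g_nA_n$, for $A_n\in\cA_n$, form a tree-grading $\cP_g$ of $\cC$. Let $\cP$ be the collection of non-empty intersections $\bigcap_gP_g$, where $g$ ranges over all sequences and $P_g\in\cP_g$. Put
\[
T_n=\{h\in G:\text{ for every }k\in G,\text{ some }A\in\cA_n\text{ is within }d_n\text{ of both }k\text{ and }kh\}.
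\]
This is a symmetric subset of $G$.

\begin{lemm}\label{refine}
The collection $\cP$ is a tree-grading of $\cC$, and $(T_n)$ detects it.
\end{lemm}

\begin{proof}
The members of $\cP$ are closed, and they are geodesic by Lemma~\ref{proj}(i). Two distinct members lie in distinct pieces of some $\cP_g$, so they share at most one point. A simple closed curve lies in a piece of each $\cP_g$, hence in a member of $\cP$.

Let $x=\limo x_n$, $y=\limo y_n$ and $h_n=x_n^{-1}y_n$. Suppose that $h_n\notin T_n$ \oas, and let $k_n$ witness this. Put $g_n=x_nk_n^{-1}$. Then, \oas, no set $g_nA$ with $A\in\cA_n$ is within $d_n$ of both $x_n$ and $y_n$. So no piece of $\cP_g$ contains both $x$ and $y$. This proves (D1).

Suppose now that $h_n\in T_n$ \oas. Taking $k=g_n^{-1}x_n$, we see that each $\cP_g$ has a piece $P_g$ within $1$ of both $x$ and $y$. Fix a geodesic $\gamma$ from $x$ to $y$. If $\dist xy\leq2$, the midpoint of $\gamma$ is a singleton piece as required by (D2). Otherwise Lemma~\ref{geod}(i) shows that $\bigcap_gP_g$ contains the points of $\gamma$ at distance $1$ from $x$ and from $y$.
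\end{proof}

Let $F_n$ be the graph of flags defined by $T_n$. We say that an $n$-flag \emph{follows} a set $A$ if both its ends are within $2d_n$ of $A$. By the definition of $T_n$, every $n$-flag follows some member of $\cA_n$.

\begin{lemm}\label{follow}
There is a sequence $(r_n)$ with $\limo r_n/d_n=0$ such that the following holds \oas. If one flag of a leaf $L$ of $F_n$ follows $A\in\cA_n$, then all flags of $L$ follow $A$, and $c(L)$ lies in the $r_n$-neighborhood of $A$.
\end{lemm}

\begin{proof}
Consider sequences $A_n\in\cA_n$ and $f_n,f'_n\in F_n$, where $f_n$ follows $A_n$ and $f'_n$ is equal or adjacent to $f_n$. Put $g_n=c(f_n)^{-1}$. By Lemma~\ref{flags}(i), the limit flags $gf$ and $gf'$ have the same piece $P\in\cP$. It lies in some $P_g\in\cP_g$. Both $P_g$ and $\limo g_nA_n$ are pieces of $\cP_g$ within $2$ of the ends of $gf$, so they coincide by Lemma~\ref{geod}(i). Hence $\limo g_nA_n$ contains the center of $gf$ and is within $1$ of the ends of $gf'$.

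The sequences were arbitrary. So for each $\epsilon>0$ the following holds \oas: whenever a flag follows some $A\in\cA_n$, its neighbors follow $A$ and its center is within $\epsilon d_n$ of $A$. Take for $r_n$ the largest distance from the center of an $n$-flag to a member of $\cA_n$ which it follows, or $r_n=0$ if there is no flag. The lemma follows because leaves are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For every sequence $g$, the hypothesis on the cosets $g_n^{-1}H_i$ says that $\limo H_i$ lies in a piece of $\cP_g$. Hence it lies in a piece of $\cP$. By Lemma~\ref{refine} and Theorem~\ref{geometric}, \oas\ $G=G_n$ is hyperbolic relative to $\cK_n$, and property (i) holds. Each $K\in\cK_n$ stabilizes a leaf $L$ with $1\in c(L)$. So $gK\subset c(gL)$ for all $g\in G$, and Lemma~\ref{follow} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
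Assume (i). By \cite[Theorem 8.5]{DS}, the limits of peripheral cosets form a tree-grading of $\cC$ satisfying $(*)$. Suppose that $\limo g_nH=\cC$ for a peripheral subgroup $H$. We may choose the representatives $g_n$ of length $O(d_n)$. Fix $a\notin H$. Translating by $g_nag_n^{-1}$ gives $\limo g_naH=\cC$, which contradicts $(*)$. So (ii) holds. Clearly (ii) implies (iii).

Assume (iii) and apply Theorem~\ref{main} with $m=0$. If $G\in\cK_n$ \oas, then $G$ is the $r_n$-neighborhood of some $A_n\in\cA_n$. In that case $\limo A_n$ is the whole cone for all base points, which is excluded. So \oas\ all members of $\cK_n$ are proper.
\end{proof}

\section{Applications and comments}\label{sec:app}

We begin with the case of cosets.

\begin{coro}\label{cosets}
Let $G$ be finitely generated, and finitely presented relative to $\{H_1,\dots,H_m\}$. Suppose that in one asymptotic cone the non-empty limits of cosets of the $H_i$ form a tree-grading. Then each infinite $H_i$ has finite index in its commensurator, and $G$ is hyperbolic relative to representatives of the conjugacy classes of these commensurators.
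\end{coro}

\begin{proof}
Apply Section~\ref{sec:proof} with $\cA_n$ the collection of all cosets of the $H_i$. Fix $n$ for which the conclusions of Theorem~\ref{main} and of Lemmas~\ref{subgroup} and~\ref{follow} hold.

If a subgroup $K$ has an orbit $Kx$ in a bounded neighborhood of $gH_i$, then a finite index subgroup of $K$ lies in $gH_ig^{-1}$. Indeed all $K$-translates of $gH_i$ meet a fixed ball about $x$, so there are finitely many of them.

Let $H_i$ be infinite. By Lemma~\ref{subgroup}, it stabilizes a leaf which contains a flag following $H_i$. By Lemma~\ref{follow} and the previous remark, $H_i$ has finite index in the stabilizer of this leaf. By almost malnormality, that stabilizer is the commensurator of $H_i$. Conversely, each $K\in\cK_n$ has a finite index subgroup in a conjugate of some $H_i$. By almost malnormality again, $K$ is conjugate to the commensurator of this $H_i$.
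\end{proof}

Theorem~\ref{chk} is a special case. Indeed, if $gH_jg^{-1}$ and $H_i$ are infinite and commensurable, then $gH_j$ and $H_i$ have the same unbounded limit. Condition $(*)$ then forces $gH_j=H_i$. So the distinct infinite $H_i$ are their own commensurators and are pairwise non-conjugate.

\paragraph{A criterion in terms of the cone alone.} We say that the pieces of a tree-grading are \emph{uniformly wide} if there is $\lambda\geq1$ with the following property. For any points $x,y,z$ of a piece, some path in that piece from $x$ to $y$ has length at most $\lambda\dist xy$ and stays at distance at least $\min\{\dist zx,\dist zy\}/\lambda$ from $z$.

\begin{theo}\label{wide}
Let $G$ be finitely presented. Suppose that one asymptotic cone of $G$ has a tree-grading with uniformly wide pieces, none of which is the whole cone. Then $G$ is hyperbolic relative to finitely many proper subgroups.
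\end{theo}

\begin{proof}
The defining property remains true when $z$ is outside the piece $P$, because $\dist zp=\dist z{\pi_P(z)}+\dist{\pi_P(z)}p$ for all $p\in P$. Let $T_n$ be the set of $h\in G$ with the following property: for every $z\in G$ at distance at least $d_n$ from $1$ and $h$, some path in $X$ from $1$ to $h$ has length at most $201\lambda d_n$ and stays at distance at least $d_n/(2\lambda)$ from $z$. This set is symmetric. By Theorem~\ref{geometric}(i), (iii) and (v), it suffices to show that $(T_n)$ detects the tree-grading.

Let $x=\limo x_n$ and $y=\limo y_n$ lie in a common piece, with $\dist xy\leq200$. Let $z_n$ be at distance at least $d_n$ from $x_n$ and $y_n$. If $(z_n)$ does not define a point of $\cC$, then a geodesic from $x_n$ to $y_n$ is \oas\ a suitable path. Otherwise $x$ and $y$ are joined by a path of length at most $200\lambda$ which stays at least $1/\lambda$ away from $\limo z_n$. Cut it into finitely many subpaths of length at most $1/(4\lambda)$, and join representatives of consecutive subdivision points by geodesics. The resulting path is \oas\ suitable. This proves (D1).

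Suppose that $x_n^{-1}y_n\in T_n$ \oas. If $\dist xy\leq2$, a midpoint gives (D2). Otherwise let $\gamma$ be a geodesic from $x$ to $y$, and let $I$ be the open segment of points of $\gamma$ at distance greater than $1$ from both ends. For each $z\in I$, a limit of paths given by the definition of $T_n$ joins $x$ to $y$ and avoids $z$. By Lemma~\ref{geod}(ii), $I$ is covered by the interiors of the segments $\gamma\cap P$. These interiors are pairwise disjoint and $I$ is connected. So $I$ lies in one piece, which proves (D2).
\end{proof}

A group is \emph{wide} if none of its cones has a cut point. This is equivalent to linear divergence \cite[Proposition 1.1]{DMS}. Let $\Gamma$ be hyperbolic relative to proper infinite wide subgroups. The non-degenerate pieces of a cone of $\Gamma$ are uniformly bi-Lipschitz to cones of these subgroups \cite{DS}, so they are uniformly wide. By Lemma~\ref{proj}(i), a bi-Lipschitz homeomorphism between complete geodesic spaces carries a tree-grading to a tree-grading, and it preserves uniform wideness. Thus every finitely presented group with one cone bi-Lipschitz to a cone of $\Gamma$ is hyperbolic relative to proper subgroups.

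\paragraph{Lacunary relatively hyperbolic groups.} Following \cite{CHK}, we call a finitely generated group $G$ \emph{lacunary hyperbolic relative to} $\{H_1,\dots,H_m\}$ if in one cone the limits of cosets form a tree-grading satisfying $(*)$. The $H_i$ need not be finitely generated. It is asked in \cite[Section 5]{CHK} whether every $\Z^2$ in such a group is conjugate into some $H_i$.

\begin{coro}\label{z2}
Let $G$ be lacunary hyperbolic relative to $\{H_1,\dots,H_m\}$. Let $N\leq G$ be a finitely presented group which is not virtually cyclic and has no non-abelian free subgroup, for instance $N\cong\Z^2$. Then $N$ is conjugate into some $H_i$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{refine} and Theorem~\ref{geometric} to the collection of cosets. Write the generators of $N$ as words in $S$. By Theorem~\ref{geometric}(ii), the finitely many relations of $N$ hold in $G_n$ \oas. The inclusion of $N$ then lifts to an embedding in $G_n$, whose image is conjugate into a member of $\cK_n$. So $N$ stabilizes a leaf of $F_n$.

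By Lemma~\ref{follow}, some coset $gH_i$ is followed by all flags of this leaf. On the other hand, \oas\ no $n$-flag follows two distinct cosets. Otherwise we could translate the centers of such flags to $1$, and Lemma~\ref{geod}(i) would contradict $(*)$. Hence $N$ preserves $gH_i$, that is, $N\leq gH_ig^{-1}$.
\end{proof}

\paragraph{On the hypotheses.} Finite presentability cannot be removed from Corollary~\ref{iff} or Theorem~\ref{wide}. There are Tarski monsters with a cone which is an $\R$-tree \cite{OOS}. They are tree-graded at one scale with respect to singletons, and they are not hyperbolic relative to proper subgroups.

Nor is it enough for a cone to have some non-trivial tree-grading. As noted in \cite{CHK}, mapping class groups are counterexamples \cite{Beh,BDM}. One does not even obtain acylindrical hyperbolicity. Indeed Osin and A.~Ould Houcine built a finitely presented group with cut points in some cones but not in others \cite{OO}, while A.~Sisto showed that acylindrically hyperbolic groups have cut points in all their cones \cite{Sis}.

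One intermediate case is not settled here. For collections which are not invariant, Definition~\ref{def:scale} involves all base points, and Lemma~\ref{refine} uses this. We do not know whether Corollary~\ref{iff} remains true for non-invariant collections and a single sequence of base points. By Theorem~\ref{wide}, it does when the pieces are uniformly wide.

\begin{thebibliography}{99}

\bibitem{Beh} J.~Behrstock. Asymptotic geometry of the mapping class group and Teichm\"uller space. \emph{Geom. Topol.} 10 (2006), 1523--1578.

\bibitem{BDM} J.~Behrstock, C.~Dru\c tu and L.~Mosher. Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity. \emph{Math. Ann.} 344 (2009), 543--595.

\bibitem{Bow12} B.~H. Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.} 22 (2012), 1250016.

\bibitem{Bow14} B.~H. Bowditch. Uniform hyperbolicity of the curve graphs. \emph{Pacific J. Math.} 269 (2014), 269--280.

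\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{Cou} R.~Coulon. Small cancellation theory and Burnside problem. arXiv:1302.6933v2.

\bibitem{CHK} R.~Coulon, M.~Hull and C.~Kent. A Cartan--Hadamard type result for relatively hyperbolic groups. \emph{Geom. Dedicata} 180 (2016). arXiv:1311.0773.

\bibitem{Dru} C.~Dru\c tu. Relatively hyperbolic groups: geometry and quasi-isometric invariance. \emph{Comment. Math. Helv.} 84 (2009), 503--546. arXiv:math/0605211.

\bibitem{DMS} C.~Dru\c tu, S.~Mozes and M.~Sapir. Divergence in lattices in semisimple Lie groups and graphs of groups. \emph{Trans. Amer. Math. Soc.} 362 (2010), 2451--2505.

\bibitem{DS} C.~Dru\c tu and M.~Sapir. Tree-graded spaces and asymptotic cones of groups. With an appendix by D.~Osin and M.~Sapir. \emph{Topology} 44 (2005), 959--1058.

\bibitem{Gro} M.~Gromov. Hyperbolic groups. In \emph{Essays in group theory}, 75--263. Springer, 1987.

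\bibitem{GM} D.~Groves and J.~F. Manning. Dehn filling in relatively hyperbolic groups. \emph{Israel J. Math.} 168 (2008), 317--429.

\bibitem{Hru} G.~C. Hruska. Relative hyperbolicity and relative quasiconvexity for countable groups. \emph{Algebr. Geom. Topol.} 10 (2010), 1807--1856.

\bibitem{OOS} A.~Yu. Ol'shanskii, D.~Osin and M.~Sapir. Lacunary hyperbolic groups. With an appendix by M.~Kapovich and B.~Kleiner. \emph{Geom. Topol.} 13 (2009), 2051--2140.

\bibitem{Osi} D.~Osin. Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems. \emph{Mem. Amer. Math. Soc.} 179 (2006), no.~843.

\bibitem{OO} D.~Osin and A.~Ould Houcine. Finitely presented groups with infinitely many non-homeomorphic asymptotic cones. arXiv:1108.2100.

\bibitem{Sis} A.~Sisto. Quasi-convexity of hyperbolically embedded subgroups. \emph{Math. Z.} 283 (2016), 649--658.

\bibitem{Tuk} P.~Tukia. Convergence groups and Gromov's metric hyperbolic spaces. \emph{New Zealand J. Math.} 23 (1994), 157--187.

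\end{thebibliography}
\end{document}
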